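\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{intro_thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Transport-entropy inequalities via opposite Knothe maps]
{Transport-entropy forms of the Blaschke-Santal\'o inequality via opposite Knothe maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the symmetrized transport-entropy inequalities of Fradelizi, Gozlan, Sadovsky and Zugmeyer for spherically invariant probability measures. No form of the Blaschke-Santal\'o inequality is assumed. The main point is that two Knothe maps, built with opposite orderings of the coordinates, reduce the Gaussian case to the arithmetic-geometric mean inequality. The inequality on the sphere is obtained along the way, and the final coupling does not depend on the reference measure.
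\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^n$ be a centrally symmetric convex body and $K^\circ$ its polar. By the Blaschke-Santal\'o inequality \cite{Bla23,San49}, the product $|K||K^\circ|$ is largest for the Euclidean ball:
\begin{equation}\label{eq:BS}
|K||K^\circ|\le |B_2^n|^2.
\end{equation}
Ball \cite{Bal86} turned this into a statement about functions. Given a weight $\rho:\R_+\to\R_+$, if $f,g:\R^n\to\R_+$ are even and $f(x)g(y)\le\rho(x\cdot y)^2$ whenever $x\cdot y>0$, then
\begin{equation}\label{eq:Ball}
\int f\,dx\int g\,dy\le\left(\int\rho(|x|^2)\,dx\right)^2.
\end{equation}
See \cite{AKM04,FM07,Leh09b} for versions without symmetry.

These inequalities have counterparts for probability measures. Write
\[
\T_c(\nu_1,\nu_2)=\inf_{X\sim\nu_1,\,Y\sim\nu_2}\E[c(X,Y)]
\qquad\text{and}\qquad
H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu,
\]
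with $H(\nu|\mu)=+\infty$ unless $\nu\ll\mu$, and let $\gamma$ be the standard Gaussian measure. Improving on Talagrand's inequality \cite{Tal96}, Fathi \cite{Fat18} showed that
\begin{equation}\label{eq:Fathi}
\T_{|x-y|^2/2}(\nu_1,\nu_2)\le H(\nu_1|\gamma)+H(\nu_2|\gamma)
\end{equation}
as soon as $\nu_1$ is centered. Fradelizi, Gozlan, Sadovsky and Zugmeyer then found the following inequalities for a general weight \cite[Theorem 3.1]{FGSZ24}. A measure is called symmetric if $x\mapsto-x$ preserves it.

\begin{intro_thm}[Fradelizi, Gozlan, Sadovsky, Zugmeyer]
Assume that $\rho:\R_+\to(0,\infty)$ is continuous and non-increasing, that $t\mapsto-\log\rho(e^t)$ is convex, and that $\rho(|x|^2)$ is integrable on $\R^n$. Denote by $\mu_\rho$ the probability measure proportional to $\rho(|x|^2)\,dx$, and set
\[
\tilde\omega_\rho(x,y)=\log\frac{\rho(|x\cdot y|)^2}{\rho(|x|^2)\rho(|y|^2)},
\qquad
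\omega_\rho(x,y)=\begin{cases}\tilde\omega_\rho(x,y)&\text{if }x\cdot y\ge0,\\+\infty&\text{otherwise.}\end{cases}
\]
\begin{itemize}
\item[$(i)$] Any two probability measures $\nu_1,\nu_2$ on $\R^n$ satisfy
\[
\T_{\tilde\omega_\rho}(\nu_1,\nu_2)\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho).
\]
\item[$(ii)$] If both are symmetric, then
\[
\T_{\omega_\rho}(\nu_1,\nu_2)\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho).
\]
\end{itemize}
Both inequalities are equalities for $\nu_1=\nu_2=\mu_\rho$.
\end{intro_thm}

The purpose of this paper is to give a simpler proof of this theorem. In \cite{FGSZ24} it is obtained by dualizing \eqref{eq:Ball}, which carries all the difficulty. The recent extensions \cite{KLR26,LMR26} also pass through a functional inequality. In turn, \eqref{eq:Ball} is proved by combining the Pr\'ekopa-Leindler inequality either with the Yao-Yao partition theorem \cite{Leh09b}, or with \eqref{eq:BS} applied to auxiliary convex bodies \cite{Bal86,FM07}. The second route still requires a proof of \eqref{eq:BS}. This can be done by Steiner symmetrization and the Brunn-Minkowski inequality \cite{MP90}, by an induction on the dimension with half-spaces and linear changes of variables \cite{Leh09a}, or by means of Fourier analysis \cite{BK15}, heat flow \cite{NT24,CGNT25}, stochastic calculus \cite{CFM24} or maximal spacelike graphs \cite{CLXX26}.

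We use neither \eqref{eq:BS} nor \eqref{eq:Ball}, and start instead from an explicit coupling. The following is proved in Theorem~\ref{thm:Gauss}.

\begin{intro_thm}
Let $\nu_1,\nu_2$ have finite relative entropy with respect to $\gamma$, with $\nu_1$ centered, and let $U$ be uniform on $(0,1)^n$. Let $X\sim\nu_1$ and $Y\sim\nu_2$ be the images of $U$ under the Knothe maps taken in the orders $1,\dots,n$ and $n,\dots,1$ respectively. Then
\[
\tfrac12\E[|X-Y|^2]\le H(\nu_1|\gamma)+H(\nu_2|\gamma).
\]
\end{intro_thm}

The reason is that $X_i$ depends on $U_1,\dots,U_i$ and $Y_i$ on $U_i,\dots,U_n$. They have only $U_i$ in common, so $\E[X_iY_i]$ is the integral of a product of two increasing functions of one variable. In Section~\ref{sec:general}, we apply this to homogeneous potentials to get an inequality on the sphere. We then prove the theorem of \cite{FGSZ24} by coupling the directions optimally and the radii monotonically. The Gaussian step and the radial step rest on the same use of the arithmetic-geometric mean inequality (Lemma~\ref{lem:AMGM}). Beyond basic measure theory, the only result we quote is Kantorovich duality, which \cite{FGSZ24} also uses. No convex geometry, induction on the dimension or approximation argument is needed.

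The closest earlier work is the proof of \eqref{eq:Fathi} by Courtade, Fathi and Mikulincer \cite{CFM24}, who represent one measure with a Brownian motion and the other with its time reversal. The idea of reading the same randomness in two opposite directions is theirs. Here the coordinates play the role of time, which removes the stochastic calculus. We have not found this version in the literature. Coordinate-by-coordinate transport was already used by Talagrand \cite{Tal96}. Lemma~\ref{lem:AMGM} is the usual transport computation behind the multiplicative Pr\'ekopa-Leindler inequality on a half-line, on which Lehec's induction \cite{Leh09a} also rests. The step to the sphere combines the classical choice of a $2$-homogeneous potential with the duality argument of Bobkov and G\"otze \cite{BG99}, used as in \cite[Theorem 3.7]{FGSZ24}. Finally, the radial step is a coupling analogue of Ball's integration along rays.

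\section{Opposite Knothe maps and the Gaussian inequality}\label{sec:Gauss}

The first subsection collects the elementary facts that we need. The second one constructs the coupling and proves the Gaussian inequality.

\subsection{Quantile functions and entropy}

Let $a$ be a probability density on $\R$, with distribution function $A$. Its quantile function $s(u)=\inf\{r:A(r)\ge u\}$, $u\in(0,1)$, is strictly increasing, satisfies $A(s(u))=u$, and sends the uniform measure to $a(r)\,dr$. For almost every $u$, the function $s$ is differentiable at $u$ and $s(u)$ avoids the null set on which $A'=a$ fails. Hence
\begin{equation}\label{eq:quantile}
a(s(u))\,s'(u)=1\qquad\text{for almost every }u\in(0,1).
\end{equation}
Conditional densities will always be chosen jointly Borel, and of mass $1$ for each value of the conditioning variable. Their quantile functions are then jointly Borel, because $s(u)\le r$ if and only if $u\le A(r)$.

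We also recall the chain rule for entropy. Let $m_1,m_2,\nu$ be probability measures with $H(\nu|m_1\otimes m_2)<\infty$, and factor the density of $\nu$ as $f(z_1)g(z_2|z_1)$, a marginal density times a conditional one. By Jensen's inequality, $H(fm_1|m_1)$ is finite. So $\log f$ and $\log g=\log(fg)-\log f$ are $\nu$-integrable, and
\begin{equation}\label{eq:chain}
H(\nu|m_1\otimes m_2)=H(fm_1|m_1)+\int\log g\,d\nu.
\end{equation}

\begin{lem}\label{lem:AMGM}
Let $s,t:(0,1)\to\R$ be strictly increasing with $st\ge0$, and put $w=\sgn(s)\sqrt{st}$. If $k$ is a continuous probability density on an open interval containing the values of $w$, then
\[
\int_0^1k(w)\sqrt{s't'}\,du\le1.
\]
\end{lem}

\begin{proof}
The function $w$ is non-decreasing. Since $st$ vanishes at no more than two points, we have
\[
w'=\frac{|t|s'+|s|t'}{2\sqrt{st}}\ge\sqrt{s't'}\qquad\text{almost everywhere.}
\]
If $K$ is the distribution function of $k$, then $K\circ w$ is non-decreasing with values in $[0,1]$. Its derivative $k(w)w'$ therefore has integral at most $1$.
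\end{proof}

\subsection{The Gaussian case}

Let $\nu_1,\nu_2$ be probability measures on $\R^n$ with finite relative entropy with respect to $\gamma$. They have finite second moments, and their entropies $h(\nu)=-\int\log\frac{d\nu}{dx}\,d\nu$ are finite. Denote by $p_i(\,\cdot\,|x_1,\dots,x_{i-1})$ the conditional density of the $i$-th coordinate under $\nu_1$ given the preceding ones. Denote by $q_i(\,\cdot\,|y_{i+1},\dots,y_n)$ the conditional density of the $i$-th coordinate under $\nu_2$ given the following ones.

Let $U=(U_1,\dots,U_n)$ be uniform on $(0,1)^n$, and write $U_{<i}=(U_1,\dots,U_{i-1})$ and $U_{>i}=(U_{i+1},\dots,U_n)$. Define successively
\[
X_i=S_i(U_{<i},U_i),\quad i=1,\dots,n,
\qquad\text{and}\qquad
Y_i=T_i(U_i,U_{>i}),\quad i=n,\dots,1,
\]
where $u\mapsto S_i(U_{<i},u)$ is the quantile function of $p_i(\,\cdot\,|X_{<i})$ and $u\mapsto T_i(u,U_{>i})$ is that of $q_i(\,\cdot\,|Y_{>i})$. This is the construction of Knothe and Rosenblatt \cite{Kno57,Ros52}, carried out in two opposite orders. It gives $X\sim\nu_1$ and $Y\sim\nu_2$.

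\begin{thm}\label{thm:Gauss}
If $\nu_1$ is centered, this coupling satisfies
\begin{equation}\label{eq:Gauss}
h(\nu_1)+h(\nu_2)\le n\log(2\pi)+\E[X\cdot Y].
\end{equation}
\end{thm}

Since $H(\nu|\gamma)=-h(\nu)+\frac n2\log(2\pi)+\frac12\int|x|^2\,d\nu$, this is the second theorem of the Introduction.

\begin{proof}
Fix $i$, and average out the variables other than $U_i$:
\[
s(u)=\E[S_i(U_{<i},u)],\qquad t(u)=\E[T_i(u,U_{>i})].
\]
These expectations are finite for almost every $u\in(0,1)$ by Fubini's theorem, hence for every $u$ by monotonicity. The functions $s,t$ are strictly increasing and integrable. As $U_{<i}$ and $U_{>i}$ are independent,
\begin{equation}\label{eq:indep}
\int_0^1st\,du=\E[X_iY_i],\qquad\text{and also}\qquad\int_0^1s\,du=\E[X_i]=0.
\end{equation}
Fatou's lemma, applied to difference quotients, and Jensen's inequality give, for almost every $u$,
\[
\log s'(u)\ge\log\E[\partial_uS_i(U_{<i},u)]\ge\E[\log\partial_uS_i(U_{<i},u)].
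\]
The same holds for $t$. Integrating in $u$ and using \eqref{eq:quantile}, we obtain
\begin{equation}\label{eq:lower}
\int_0^1\log s'\,du\ge-\E[\log p_i(X_i|X_{<i})],\qquad
\int_0^1\log t'\,du\ge-\E[\log q_i(Y_i|Y_{>i})].
\end{equation}
The variables on the right are integrable, by the chain rule relative to $\gamma$ and the finiteness of second moments.

Since $s$ has mean zero, it changes sign at some $u_0\in(0,1)$. With $c=t(u_0)$, the product $(t-c)s$ is non-negative. Lemma~\ref{lem:AMGM}, applied to $s$, $t-c$ and the standard Gaussian density, gives
\[
\int_0^1e^{-(t-c)s/2}\sqrt{s't'}\,du\le\sqrt{2\pi}.
\]
Taking logarithms, we get from Jensen's inequality and \eqref{eq:indep} that
\[
\int_0^1\log s'\,du+\int_0^1\log t'\,du\le\log(2\pi)+\int_0^1(t-c)s\,du=\log(2\pi)+\E[X_iY_i].
\]
Now sum over $i$. The right-hand sides in \eqref{eq:lower} add up to $h(\nu_1)$ and $h(\nu_2)$, which proves \eqref{eq:Gauss}.
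\end{proof}

\begin{rem}
The equality cases explain the choice of orders. Let $\nu_1,\nu_2$ be centered Gaussian measures with covariances $LL^T$ and $(LL^T)^{-1}$, where $L$ is lower triangular with positive diagonal. Since $(L^T)^{-1}$ is upper triangular, our coupling is $X=LZ$, $Y=(L^T)^{-1}Z$ with $Z\sim\gamma$. Thus $X\cdot Y=|Z|^2$, and \eqref{eq:Gauss} is an equality.
\end{rem}

\section{Transport-entropy inequalities for spherically invariant measures}\label{sec:general}

In this section, we transfer Theorem~\ref{thm:Gauss} to the sphere, and then from the sphere to every measure $\mu_\rho$.

\subsection{From the Gaussian space to the sphere}

Let $\sigma$ be the uniform probability measure on $\Sd^{n-1}\subset\R^n$. We use the cost
\[
\tilde\alpha(\theta,\xi)=-\log|\theta\cdot\xi|\in[0,+\infty],\qquad\theta,\xi\in\Sd^{n-1},
\]
which is the even version of Oliker's cost \cite{Oli07}.

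\begin{thm}\label{thm:sphere}
Any two probability measures $\eta_1,\eta_2$ on $\Sd^{n-1}$ admit a coupling $(\Theta_1,\Theta_2)$ such that
\[
n\,\E[\tilde\alpha(\Theta_1,\Theta_2)]\le H(\eta_1|\sigma)+H(\eta_2|\sigma).
\]
\end{thm}

The proof uses Kantorovich duality in the following form \cite[Theorems 4.1 and 5.10(i)]{Vil09}. Let $\mathcal X$ be a compact metric space and $c:\mathcal X\times\mathcal X\to[0,+\infty]$ a lower semicontinuous cost. Then the infimum defining $\T_c(\eta_1,\eta_2)$ is attained. It equals the supremum of $\int F_1\,d\eta_1+\int F_2\,d\eta_2$ over all continuous $F_1,F_2:\mathcal X\to\R$ such that $F_1(\theta)+F_2(\xi)\le c(\theta,\xi)$ for all $\theta,\xi$.

\begin{proof}
Let $F_1,F_2$ be such a pair for $c=n\tilde\alpha$. We must bound $\int F_1\,d\eta_1+\int F_2\,d\eta_2$ by the sum of the entropies. Replacing $F_1(\theta)$ by $\max\{F_1(\theta),F_1(-\theta)\}$ preserves the constraint, so we may assume that $F_1$ is even. For $j=1,2$, $r\ge0$ and $\theta\in\Sd^{n-1}$, put
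\[
V_j(r\theta)=\tfrac12r^2e^{-2F_j(\theta)/n}.
\]
Then
\[
V_1(r_1\theta)+V_2(r_2\xi)\ge r_1r_2\,e^{-(F_1(\theta)+F_2(\xi))/n}\ge(r_1\theta)\cdot(r_2\xi),
\]
and polar coordinates give $\int e^{-V_j}\,dx=(2\pi)^{n/2}\int e^{F_j}\,d\sigma$. The probability measure $m_j$ proportional to $e^{-V_j}\,dx$ therefore satisfies
\[
h(m_j)=\int V_j\,dm_j+\frac n2\log(2\pi)+\log\int e^{F_j}\,d\sigma.
\]
Since $V_j$ lies between two positive multiples of $|x|^2$, we have $H(m_j|\gamma)<\infty$. Moreover $m_1$ is symmetric, hence centered. Theorem~\ref{thm:Gauss} provides $X\sim m_1$ and $Y\sim m_2$ with
\[
\log\int e^{F_1}\,d\sigma+\log\int e^{F_2}\,d\sigma\le\E[X\cdot Y-V_1(X)-V_2(Y)]\le0.
\]
To conclude, add the two bounds $\int F_j\,d\eta_j\le H(\eta_j|\sigma)+\log\int e^{F_j}\,d\sigma$, which follow from Jensen's inequality.
\end{proof}

\subsection{From the sphere to general costs}

We now prove the theorem of \cite{FGSZ24}, in a slightly stronger form. The notation $\mu_\rho$, $\tilde\omega_\rho$, $\omega_\rho$ is that of the Introduction.

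\begin{thm}\label{thm:main}
Let $\rho:\R_+\to(0,\infty)$ be continuous with $\int\rho(|x|^2)\,dx<\infty$, and let $\nu_1,\nu_2$ be probability measures with finite relative entropy with respect to $\mu_\rho$.
\begin{itemize}
\item[$(i)$] There is a coupling $(X,Y)$ of $\nu_1$ and $\nu_2$ such that $\tilde\omega_\rho(X,Y)$ has an integrable positive part and
\[
\E[\tilde\omega_\rho(X,Y)]\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho).
\]
\item[$(ii)$] If $\nu_1$ and $\nu_2$ are symmetric, the same holds with $\omega_\rho$ in place of $\tilde\omega_\rho$.
\end{itemize}
In both cases the coupling can be chosen to depend only on $\nu_1$ and $\nu_2$, and not on $\rho$.
\end{thm}

Let us first check that this contains the first theorem of the Introduction. The two inequalities follow at once, being trivial when an entropy is infinite. The monotonicity and convexity assumptions serve only for the equality statement. They give $\rho(|x\cdot y|)^2\ge\rho(|x||y|)^2\ge\rho(|x|^2)\rho(|y|^2)$, so both costs are non-negative. Since the costs vanish on the diagonal, all terms are zero when $\nu_1=\nu_2=\mu_\rho$.

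\begin{proof}
$(i)$ In polar coordinates $x=r\theta$, write
\[
\mu_\rho=\sigma(d\theta)\,k(r)\,dr\qquad\text{and}\qquad\nu_j=\eta_j(d\theta)\,a_j(r|\theta)\,dr,\quad j=1,2,
\]
where $k(r)=Cr^{n-1}\rho(r^2)$ and $a_j(\,\cdot\,|\theta)$ are probability densities on $(0,\infty)$. Let $s_j(\theta,\cdot)$ be the quantile function of $a_j(\,\cdot\,|\theta)$. Take the coupling $(\Theta_1,\Theta_2)$ of $\eta_1,\eta_2$ given by Theorem~\ref{thm:sphere} and an independent variable $U$, uniform on $(0,1)$. Set
\[
R_j=s_j(\Theta_j,U),\qquad X=R_1\Theta_1,\qquad Y=R_2\Theta_2,
\]
so that $X\sim\nu_1$ and $Y\sim\nu_2$. This construction does not involve $\rho$. Put
\[
\kappa=|\Theta_1\cdot\Theta_2|\qquad\text{and}\qquad L_j=\log\frac{a_j(R_j|\Theta_j)}{k(R_j)}.
\]
By \eqref{eq:chain}, $L_j$ is integrable and $H(\nu_j|\mu_\rho)=H(\eta_j|\sigma)+\E[L_j]$. Theorem~\ref{thm:sphere} then shows that $\log\kappa$ is integrable, so that $\kappa>0$ almost surely, and that
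\begin{equation}\label{eq:budget}
\E[-n\log\kappa+L_1+L_2]\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho).
\end{equation}

Conditionally on $(\Theta_1,\Theta_2)$, apply Lemma~\ref{lem:AMGM} to the positive functions $\kappa s_1(\Theta_1,\cdot)$ and $s_2(\Theta_2,\cdot)$ and to the density $k$. In view of \eqref{eq:quantile}, it gives $\E[M]\le1$, where
\[
M=k\bigl(\sqrt{\kappa R_1R_2}\bigr)\sqrt{\frac{\kappa}{a_1(R_1|\Theta_1)\,a_2(R_2|\Theta_2)}}.
\]
Since $|X\cdot Y|=\kappa R_1R_2$, the definition of $k$ yields
\[
\frac{k(\sqrt{\kappa R_1R_2})^2}{k(R_1)k(R_2)}=\kappa^{n-1}e^{\tilde\omega_\rho(X,Y)},
\]
that is,
\[
\tilde\omega_\rho(X,Y)=2\log M-n\log\kappa+L_1+L_2.
\]
The claim now follows from $\log M\le M-1$ and \eqref{eq:budget}.

$(ii)$ Let $(X,Y)$ be as above, so that $X\cdot Y\ne0$ almost surely. Let $\ep$ be a uniform random sign independent of $(X,Y)$. Then $\ep'=\ep\sgn(X\cdot Y)$ is also a uniform sign independent of $(X,Y)$. By symmetry, $\ep X\sim\nu_1$ and $\ep'Y\sim\nu_2$. Moreover $(\ep X)\cdot(\ep'Y)=|X\cdot Y|$, so $\omega_\rho(\ep X,\ep'Y)=\tilde\omega_\rho(X,Y)$, and $(i)$ applies.
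\end{proof}

\begin{rem}
The change of signs in $(ii)$ can also be made in Theorem~\ref{thm:sphere}. Let $\alpha(\theta,\xi)=-\log(\theta\cdot\xi)$ if $\theta\cdot\xi>0$, and $+\infty$ otherwise. For symmetric $\eta_1,\eta_2$ on $\Sd^{n-1}$, we get
\[
n\,\T_\alpha(\eta_1,\eta_2)\le H(\eta_1|\sigma)+H(\eta_2|\sigma).
\]
This is \cite[Theorem 3.7]{FGSZ24}, where it is derived from \eqref{eq:BS}. The case $\eta_2=\sigma$ is due to Kolesnikov \cite{Kol20}.
\end{rem}

\end{document}
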